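\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Proba}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ind}{\mathbb I}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Attractive chains beyond the square-root threshold]{Attractive chains with power-law memory beyond the square-root threshold.}
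\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive attractive chains of infinite order ($g$-measures) whose dependence on the $j$-th past symbol is $O(j^{-\alpha})$. At strong coupling the known uniqueness criteria stop at $\alpha=3/2$, where the variations cease to be square summable. We prove that this exponent is not critical. For every bound on the coupling and on the transition probabilities there is $\delta>0$ such that uniqueness holds for $\alpha>3/2-\delta$, together with the optimal rate of loss of memory, a Central Limit Theorem and Gaussian concentration. For the one-sided Dyson model we find a single exponent $\alpha_*<3/2$ above which there is no phase transition, at any temperature and in any field. The proofs combine a change of measure performed at the idle times of a queue, a comparison with a cumulative process, and a finite-size criterion.
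\end{abstract}

\maketitle

\section{Introduction.}

Chains of infinite order go back to Onicescu and Mihoc and to Doeblin and Fortet \cite{DF}. They are called $g$-measures in ergodic theory \cite{Keane}. They serve as autoregressive models for categorical time series, and they are the discrete-time counterpart of non linear Hawkes processes.

Such a chain takes its values in a finite alphabet. It is specified by a \emph{kernel} $g(a|x)$, the probability that the next symbol is $a$ when the whole past is $x$. The basic example is the \emph{one-sided Dyson model}, or logistic autoregression with power-law coefficients (see \cite{GaT}). Its symbols are spins $\sigma_n=\pm1$, and
\begin{equation}\label{eqdyson}
\Proba(\sigma_n=1\,|\,\sigma_i,\ i<n)=\psi(\beta H_n),\qquad H_n=h+\sum_{j\ge1}\frac{\sigma_{n-j}}{j^{\alpha}},\qquad \psi(u)=\frac1{1+e^{-2u}} .
\end{equation}
Here $\alpha>1$ is the decay exponent, $\beta>0$ the inverse temperature and $h\in\R$ the field. One speaks of a \emph{phase transition} when a kernel has several stationary laws. The two-sided Ising model with the same couplings has a transition at low temperature exactly when $\alpha\le2$ \cite{Dyson,FS}, and one would like to locate the corresponding threshold for \eqref{eqdyson}.
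\medskip

Two kinds of uniqueness criteria are available. The one-sided Dobrushin condition \cite{FM} allows slow decay but needs weak coupling: for \eqref{eqdyson} it holds when $\beta\zeta(\alpha)<1$. The other criteria involve $\var_n\log g$, the largest change of $\log g$ between two pasts that share their last $n$ symbols. Johansson and \"Oberg \cite{JO} proved uniqueness when these variations are square summable, and \cite{JOP} extended this to variations $o(n^{-1/2})$. The next statement collects the sharpest results we know on both sides.

\begin{thm}\label{thmknown}
Consider positive continuous kernels on finite alphabets.
\begin{enumerate}
\item \emph{(Berger, Conache, Johansson, \"Oberg \cite{BCJO})} If $\limsup_n\sqrt n\,\var_n\log g<2$, the stationary law is unique.
\item \emph{(Berger, Hoffman, Sidoravicius \cite{BHS})} For each $p>2$ there is a kernel with variations in $\ell^p$ and several stationary laws.
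\end{enumerate}
\end{thm}

By analogy with the long-range Ising model, \cite{BCJO} conjectures that a transition appears among general kernels with variations $c/\sqrt n$ as $c$ grows. The variations of \eqref{eqdyson} are of order $n^{1-\alpha}$, so this points to $\alpha=3/2$ as the critical exponent. Something does change there. Gallesco, Gallo and Takahashi \cite{GGT} proved that the chains \eqref{eqdyson} started from all possible pasts have the same law on the future tail $\sigma$-field if and only if $\alpha>3/2$. For $\alpha\le3/2$ one therefore cannot make them agree eventually.

To our knowledge, for no value $\alpha<3/2$ has it been decided whether \eqref{eqdyson} has a phase transition. The known transitions \cite{BK,Hulse,BHS} come from sparse multi-scale constructions, whose contrast with Dyson's model is discussed in \cite{ELP}. Quantitative results stop no later than the uniqueness criteria. Outside the Dobrushin regime, the mixing rates of \cite{GT} require $\alpha>3/2$, and the Gaussian concentration bounds of \cite{CGT} require $\alpha>2$.
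\medskip

Our purpose is to decide whether $3/2$ is the critical exponent for ferromagnetic, that is attractive, chains. It is not. We will show that there is $\alpha_*<3/2$ such that \eqref{eqdyson} has a unique stationary law for all $\alpha>\alpha_*$, all $\beta$ and all $h$. Moreover, the influence of a spin on the spin $n$ steps later is $O(n^{-\alpha})$, as it is at high temperature. The same holds for every positive attractive kernel whose dependence on the $j$-th symbol is $O(j^{-\alpha})$, with a threshold below $3/2$ that depends on its constants. The variations allowed are thus larger than $n^{-1/2}$ by a power of $n$. The threshold comes from a compactness argument, and we do not treat the exponents below it.
\medskip

The main step is a quantitative estimate at $\alpha=3/2$. As in \cite{JO}, we compare chains through likelihood ratios. Forcing one chain to copy another has a fixed cost on each dyadic scale, which is too much at strong coupling. We instead let the two chains run freely over many scales, feed their discrepancies into a queue, and start copying only when the queue is empty. The discrepancies are bounded by the fluctuations of the stationary chain, which are square summable over scales. Bounding a response by a fluctuation is the idea behind the Aizenman--Wehr theorem and its quantitative version \cite{AW,AP}.

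A renewal argument, related to those of \cite{Berbee,BCJO}, then turns an event of small probability into a bound on means. Cutting time when an auxiliary queue empties, and comparing with a cumulative process, are techniques used for Hawkes processes in \cite{CGMT,CCC}. Finally, we go below $3/2$ with a finite-size criterion, similar in spirit to that of Aizenman and Holley \cite{AH} for spin systems.

\section{Setting, definitions and results.}

\subsection{Attractive chains}
Let $A\subset[0,1]$ be a finite set containing $0$ and $1$. A \emph{past} is a sequence $x=(x_i)_{i\le0}$ in $A$. Pasts are ordered coordinatewise, with extreme elements $\zero$ and $\one$. If $w$ is a finite word, $xw$ is the past obtained by appending $w$ to $x$. A \emph{kernel} assigns to each past $x$ a probability $g(\cdot|x)$ on $A$. A process $(Y_n)_{n\in\Z}$ is \emph{compatible} with $g$ if each $Y_n$ has conditional law $g(\cdot|(Y_i)_{i<n})$ given its past.

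\begin{hyp}\label{hyp}
Let $\alpha>1$, $K>0$ and $\kappa>0$. We write $g\in\G(\alpha,K,\kappa)$ if:
\begin{itemize}
\item[$i)$] $g(a|x)\ge\kappa$ for all $a$ and $x$;
\item[$ii)$] $g$ is attractive: $g(\cdot|x)$ stochastically dominates $g(\cdot|y)$ whenever $x\ge y$;
\item[$iii)$] for all pasts $x,y$,
$$\sum_{a\in A}|g(a|x)-g(a|y)|\le K\sum_{i\ge0}(1+i)^{-\alpha}|x_{-i}-y_{-i}| .$$
\end{itemize}
\end{hyp}
The constant $K$ may be arbitrarily large. Such a kernel is continuous, so a stationary compatible process exists.

Let $(U_n)_{n\ge1}$ be i.i.d.\ uniform variables. The chain $X^x$ started from $x$ is defined by $X^x_n=x_n$ for $n\le0$ and, for $n\ge1$, by taking for $X^x_n$ the $U_n$-quantile of $g(\cdot|xX^x_1\cdots X^x_{n-1})$. By $ii)$, $x\ge y$ implies $X^x\ge X^y$. For $n\ge0$ set
$$m^+(n)=\E X^{\one}_n,\qquad m^-(n)=\E X^{\zero}_n,\qquad m(n)=m^+(n)-m^-(n).$$
Conditioning on the first step shows that $m^+$ is non-increasing and $m^-$ is non-decreasing. Also $m(0)=1$. We will constantly use
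$$\Delta_n(x,y)=K\sum_{i\ge0}(n+i)^{-\alpha}|x_{-i}-y_{-i}| ,$$
which bounds $\sum_a|g(a|xw)-g(a|yw)|$ for every word $w$ of length $n-1$.

\begin{definition}
The kernel \emph{forgets at rate $\alpha$} if there is $C<\infty$ such that, for all pasts $x,y$ and all $n\ge1$,
\begin{equation}\label{eqforget}
\E|X^x_n-X^y_n|\le C\sum_{i\ge0}(n+i)^{-\alpha}|x_{-i}-y_{-i}| .
\end{equation}
\end{definition}
In words, the total influence of a past symbol is at most a constant times the bound on its direct influence.

\subsection{Loss of memory, uniqueness and limit theorems}
The first result is the estimate on which everything rests. Its rate is weak, but it is the one needed in the criterion that follows.

\begin{prop}\label{propkey}
If $g\in\G(3/2,K,\kappa)$, then $m(n)\log n\to0$.
\end{prop}

\begin{prop}[Self-improvement]\label{propgap}
Let $1<\alpha\le3/2$ and $g\in\G(\alpha,K,\kappa)$. If $n^{3/2-\alpha}\,m(n)\log n\to0$, then $g$ forgets at rate $\alpha$.
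\end{prop}

Here are the main theorems.

\begin{thm}[\bf Attractive kernels]\label{thmgeneral}
For all $A$, $K$ and $\kappa$ there is $\delta\in(0,1/2)$ such that, for every $\alpha>3/2-\delta$, every $g\in\G(\alpha,K,\kappa)$ forgets at rate $\alpha$.
\end{thm}

The model \eqref{eqdyson} fits this setting with $A=\{0,1\}$ and $\sigma_n=2X_n-1$. Since $\psi'\le1/2$, it satisfies Assumption \ref{hyp} with
\begin{equation}\label{eqconst}
K=2\beta,\qquad \kappa=\psi\big(-\beta(|h|+\zeta(\alpha))\big).
\end{equation}
These constants degenerate as $\beta\to\infty$. The threshold can nevertheless be chosen uniformly.

\begin{thm}[\bf One-sided Dyson model]\label{thmdyson}
There is $\alpha_*<3/2$ such that the kernel \eqref{eqdyson} forgets at rate $\alpha$ for all $\alpha>\alpha_*$, all $\beta>0$ and all $h\in\R$.
\end{thm}

\begin{cor}\label{corlimit}
In the setting of Theorem \ref{thmgeneral} or Theorem \ref{thmdyson}, the following holds.
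\begin{enumerate}
\item There is only one compatible process $Y$ in law. It is stationary and ergodic.
\item $m(n)=O(n^{1-\alpha})$ and $\Cov(Y_0,Y_n)=O(n^{-\alpha})$.
\item $n^{-1/2}\sum_{i=1}^n(Y_i-\E Y_0)$ converges in law to $\mathcal N(0,\Sigma^2)$, with $0<\Sigma^2<\infty$.
\item There is $c>0$ such that, for all $n$, all $u>0$ and all $f:A^n\to\R$ satisfying $|f(w)-f(w')|\le\sum_i a_i|w_i-w_i'|$,
$$\Proba\big(|f(Y_1,\dots,Y_n)-\E f(Y_1,\dots,Y_n)|>u\big)\le2\exp\Big(-\frac{c\,u^2}{\sum_ia_i^2}\Big).$$
\end{enumerate}
\end{cor}

\begin{rmq}
The bound \eqref{eqforget} is optimal for \eqref{eqdyson}. Indeed $\psi'$ is bounded below on the range of $\beta H_n$. For $x\ge y$ all discrepancies have the same sign, so the reverse of \eqref{eqforget} holds with a positive constant. In particular $m(n)\asymp n^{1-\alpha}$ for $\alpha>\alpha_*$. \hfill$\diamondsuit$
\end{rmq}

\section{Explicit estimates: the Dyson model at low temperature.}

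Theorem \ref{thmgeneral} covers \eqref{eqdyson} as long as $\beta(1+|h|)$ stays bounded. The remaining regime can be handled by a direct computation.

\begin{prop}\label{proplow}
There is $\beta_1<\infty$ such that \eqref{eqdyson} satisfies $m(n)=O(n^{1-\alpha})$ whenever $1.49\le\alpha\le1.5$ and $\beta(1+|h|)\ge\beta_1$.
\end{prop}

\begin{proof}
By symmetry assume $h\ge0$. In this proof $C$ denotes absolute constants. In our range $2.6<\zeta(\alpha)<2.7$. Put $z=\zeta(\alpha)-h$, and fix an integer $r\ge2$ with $2\sum_{j>r}j^{-1.49}\le0.1$.
\smallskip

\noindent\emph{Runs of equal spins.} We have
$$H_{n+1}-H_n=\sum_{j\ge1}\big(j^{-\alpha}-(j+1)^{-\alpha}\big)(\sigma_n-\sigma_{n-j}),$$
so $\sigma_nH_n\ge0$ implies $\sigma_nH_{n+1}\ge0$. A spin follows the sign of its field with probability at least $1/2$. Hence, from any past, the next $r$ spins are equal with probability at least $2^{-r}$.

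The field is always at least $-z$. It is at least $2-z$ after one plus. After two pluses it is non-negative, because $2(1+2^{-\alpha})>2.7$. Since $\psi(-u)\ge\frac12e^{-2u^+}$, from any past the next $r$ spins are all plus with probability at least $r/\mu_2$, where
$$\mu_2=r\,2^r\exp\big(2\beta(z^++(z-2)^+)\big).$$
We define a set $\mathcal W$ of words of length $r$ and two numbers $q,\mu_1$ as follows.
\begin{itemize}
\item If $h\le2$, $\mathcal W$ consists of the two constant words, $q=e^{-2\beta(z-0.1)}$ and $\mu_1=r2^r$.
\item If $h>2$, $\mathcal W$ consists of the all-plus word, $q=e^{-2\beta(h+2.5)}$ and $\mu_1=\mu_2$.
\end{itemize}
In both cases, from any past, the mean time to complete a word of $\mathcal W$ is at most $\mu_1$. Just after such a word the field $H$ has the sign of the word and $e^{-2\beta|H|}\le q$, so the run is broken with probability at most $q$.
\smallskip

\noindent\emph{Episodes of disagreement.} Let $\F_t=\sigma(U_1,\dots,U_t)$, $D_t=X^{\one}_t-X^{\zero}_t$ and $\Gamma_t=\sum_{j\ge1}j^{-\alpha}D_{t-j}$. The fields of the two chains at time $t$ differ by $2\Gamma_t$. Call a time $u$ \emph{calm} if both chains end at $u$ with the same word of $\mathcal W$. Since $\psi'(v)\le\min(1/2,2e^{-2|v|})$,
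\begin{equation}\label{eqseed}
\E[D_t|\F_{t-1}]\le\beta\,\Gamma_t\ \text{ always},\qquad \E[D_t|\F_{t-1}]\le4q\beta\,\Gamma_t\ \text{ if $t-1$ is calm.}
\end{equation}
Let $b_0=0$, let $e_k$ be the first calm time after $b_k$, and let $b_{k+1}$ be the first time after $e_k$ at which $D=1$. A run of $r$ pluses in the lower chain ends at a calm time, so $\E[e_k-b_k|\F_{b_k}]\le\mu_2$ on $\{b_k<\infty\}$. Every disagreement at a positive time lies in some $[b_k,e_k)$.

Call $t$ \emph{open} if $e_k<t\le b_{k+1}$ for some $k$. This event belongs to $\F_{t-1}$. Fix $n$ and let
$$\nu=\#\{k\ge1:b_k\le n\}=\sum_{t=1}^n\ind_{\{t\text{ open}\}}D_t .$$
We group the open times $t$ according to the last calm time $u<t$. Then $u+1$ is open and there is no disagreement in $(u-r,t)$, so $\Gamma_t\le\Gamma_{u+1}$. If $t\ge u+2$, the upper chain has broken its run at $u+1$ and has not completed a word of $\mathcal W$ by time $t-1$. Given $\F_u$, the mean number of such $t$ is at most $q\mu_1$. Thus \eqref{eqseed} gives
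$$\E\nu\le q\beta(4+\mu_1)\;\E\sum_{t=1}^n\ind_{\{t\text{ open}\}}\Gamma_t .$$
Put $\Psi(u)=\sum_{t=1}^u\sum_{j\ge t}j^{-\alpha}\le Cu^{2-\alpha}$. The disagreements at times $\le0$ contribute at most $\Psi(n)$ to the last sum. Those in $[b_k,e_k)$ only affect open times after $e_k$, and contribute at most $\Psi(e_k-b_k)\ind_{\{b_k\le n\}}$. By Jensen's inequality, and since $2-\alpha\le0.51$,
$$\E\nu\le\varepsilon\,(n^{2-\alpha}+1+\E\nu),\qquad \varepsilon=Cq\beta(4+\mu_1)\mu_2^{0.51}.$$

If $h\le2$, then $0.6<z<2.7$ and $-(z-0.1)+0.51\,(z+(z-2)^+)\le-0.19$, so $\varepsilon\le C\beta e^{-0.38\beta}$. If $h>2$, then $\mu_2\le Ce^{1.4\beta}$, so $\varepsilon\le Ce^{-2\beta h}$. In both cases $\varepsilon\le1/2$ once $\beta(1+h)$ exceeds an absolute constant $\beta_1$. Then $\E\nu\le n^{2-\alpha}+1$, and
$$n\,m(n)\le\sum_{t=1}^n\E D_t\le\mu_2(1+\E\nu)\le\mu_2(n^{2-\alpha}+2).$$
This is the claimed bound.
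\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdyson}]
For $\alpha\ge3/2$ apply Theorem \ref{thmgeneral}. Now let $1.49\le\alpha<3/2$. If $\beta(1+|h|)\ge\beta_1$, combine Propositions \ref{proplow} and \ref{propgap}, noting that $5/2-2\alpha<0$. Otherwise \eqref{eqconst} shows that the kernel lies in $\G(\alpha,2\beta_1,\psi(-2.7\beta_1))$. Let $\delta$ be given by Theorem \ref{thmgeneral} for these constants. Then $\alpha_*=\max(1.49,3/2-\delta)$ works.
\end{proof}

\section{Proofs.}

We will use the following elementary fact. If $p,p'$ are probabilities on $A$ with $p\ge\kappa$ and $\sum_a|p'(a)-p(a)|\le\Delta$, then
\begin{equation}\label{eqchi}
\sum_a\frac{(p'(a)-p(a))^2}{p(a)}\le\frac{\Delta^2}\kappa,\qquad\text{hence}\qquad\sum_a\frac{p'(a)^2}{p(a)}\le e^{\Delta^2/\kappa}.
\end{equation}

\subsection{Merging two chains when a queue is empty}
In this subsection and the next one, $g\in\G(3/2,K,\kappa)$. The lemma below multiplies the length of agreement of two chains by a large factor $B$. The variable $V$ measures the cost of doing so. What matters is that the constant $C_0$ does not depend on $B$.

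\begin{lem}\label{lemmerge}
Let $B\ge2$ and $L\ge1$ be integers, $N=BL$ and $\lambda>0$. Let $x\ge y$ be pasts with $x_{-i}=y_{-i}$ for $0\le i<L-1$, and put
$$v(y)=\Var\Big(\frac1N\sum_{n=1}^{2N}X^y_n\Big).$$
There are random words $X,Y\in A^{3N}$ and random variables $\Lambda>0$, $V\ge0$ such that:
\begin{itemize}
\item[$(a)$] $Y=(X^y_n)_{1\le n\le3N}$, $X\ge Y$, $X_n=Y_n$ for $n>2N$, and $\sum_n(X_n-Y_n)\le\lambda N$;
\item[$(b)$] $\E[\Lambda F(X)]\le3\,\E F(X^x_1,\dots,X^x_{3N})$ for all $F\ge0$, and $\E[\Lambda^{-1}e^{-V}]\le3$;
\item[$(c)$] $\E V\le C_0+C_B(\log N+\lambda^{-2})\,v(y)$.
\end{itemize}
Here $C_0=1+36K^2/\kappa$, and $C_B$ depends only on $B,K,\kappa$.
\end{lem}

\begin{proof}
Let $Y_n=X^y_n$, $D_n=X^x_n-X^y_n\ge0$ and $\F_t=\sigma(U_1,\dots,U_t)$.
\smallskip

\noindent\emph{Merging at a fixed time.} For $0\le t\le2N$, let $X^{(t)}$ be the word equal to $X^x$ on $[1,t]$ and to $Y$ on $(t,3N]$. Set
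$$\Lambda_t=\prod_{n=t+1}^{3N}\frac{g(Y_n|xX^{(t)}_1\cdots X^{(t)}_{n-1})}{g(Y_n|yY_1\cdots Y_{n-1})},\qquad
V_t=\frac1\kappa\sum_{n=t+1}^{3N}\Big(\Delta_n(x,y)+K\sum_{i=1}^t\frac{D_i}{(n-i)^{3/2}}\Big)^2 .$$
Given $\F_t$, the weight $\Lambda_t$ turns the law of $(Y_n)_{n>t}$ into that of $(X^x_n)_{n>t}$. The $n$-th bracket in $V_t$ is $\F_t$-measurable, and it bounds the $\ell^1$ distance between the two laws in the $n$-th factor of $\Lambda_t$. Using \eqref{eqchi} at each step, we get
\begin{equation}\label{eqfixed}
\E[\Lambda_tF(X^{(t)})]=\E F(X^x_1,\dots,X^x_{3N}),\qquad \E[\Lambda_t^{-1}e^{-V_t}]\le1 .
\end{equation}
Since $\sum_{j\ge J}j^{-3/2}\le3J^{-1/2}$, we have $\Delta_n(x,y)\le3K(n+L-1)^{-1/2}$. In particular $V_0\le b:=27K^2B/\kappa$.
\smallskip

\noindent\emph{Size of the discrepancy.} Let $\rho=N^{-1}\sum_{n=1}^{2N}D_n$. Denote by $P_x,P_y$ the laws of the first $2N$ symbols of $X^x,X^y$, and by $Z$ the ratio $P_x/P_y$ evaluated at $X^x$. By \eqref{eqchi}, $\E Z\le e^b$, so $\Proba(Z>be^b)\le1/b$. Write $\rho=W(X^x)-W(X^y)$, where $W(w)=N^{-1}\sum_{n=1}^{2N}(w_n-\E X^y_n)$. A change of measure gives $\E[W(X^x)^2;Z\le be^b]\le be^b\,v(y)$. Therefore
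\begin{equation}\label{eqrho}
\E[\rho^2;Z\le be^b]\le2(1+be^b)\,v(y).
\end{equation}

\noindent\emph{The queue.} Let $Q_0=0$ and $Q_t=(Q_{t-1}+D_t-2\rho)^+$ for $1\le t\le2N$. At each step with $Q_t>0$ the full amount $2\rho$ is served, and the total input is $\rho N$. So there are at most $N/2$ such steps (and none if $\rho=0$). Hence the set $\mathcal I=\{t\in(N,2N]:Q_t=0\}$ has at least $N/2$ elements.

If $t\in\mathcal I$, then $\sum_{t-u<i\le t}D_i\le2\rho u$ for all $u\le t$. Summation by parts gives, for $n>t$,
$$\sum_{i=1}^t(n-i)^{-3/2}D_i\le2\rho\sum_{j\ge n-t}j^{-3/2}\le6\rho\,(n-t)^{-1/2}.$$
Also $\Delta_n(x,y)\le3KN^{-1/2}$ for these $n$. It follows that
\begin{equation}\label{eqVt}
V_t\le\frac{36K^2}\kappa\big(1+2\rho^2(1+\log 2N)\big),\qquad t\in\mathcal I .
\end{equation}

\noindent\emph{Choice of the merging time.} On $\{Z\le be^b,\ \rho\le\lambda\}$ choose $\tau$ uniformly in $\mathcal I$. Otherwise put $\tau=0$. Set $(X,\Lambda,V)=(X^{(\tau)},\Lambda_\tau,V_\tau)$. Property $(a)$ is clear.

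The time $\tau$ is not a stopping time. However, given the whole sequence $(U_n)$, it equals each $t\in(N,2N]$ with probability at most $2/N$, and it equals $0$ with probability at most $1$. These bounds add up to $3$, so \eqref{eqfixed} implies $(b)$.

Finally, $\E[V;\tau=0]\le b\,\Proba(\tau=0)\le1+b\lambda^{-2}\E[\rho^2;Z\le be^b]$. Together with \eqref{eqrho} and \eqref{eqVt}, this gives $(c)$.
\end{proof}

\subsection{Proof of Proposition \ref{propkey}}
We need a classical square function bound for ergodic averages (see \cite{JKRW} for stronger results). For a stationary square integrable sequence $\xi$, put
$$W_N(\xi)=\frac1N\Big(\sum_{n=1}^{2N}\xi_n-\sum_{n=1-2N}^{0}\xi_n\Big).$$
There is an absolute constant $C$ such that, for every integer $B\ge2$,
\begin{equation}\label{eqsquare}
\sum_{j\ge1}\E\big[W_{B^j}(\xi)^2\big]\le C\Var(\xi_0).
\end{equation}
Indeed, at frequency $\theta\in[-\pi,\pi]$ the multiplier of $W_N$ has modulus
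$$\frac{|1-e^{2iN\theta}|^2}{N|1-e^{i\theta}|}\le C\min\Big(N|\theta|,\frac1{N|\theta|}\Big).$$
The squares of these bounds have a uniformly bounded sum over $N=B^j$. Integrating against the spectral measure gives \eqref{eqsquare}.

\begin{proof}[Proof of Proposition \ref{propkey}]
Let $\eta=1/50$ and $C_1=8(C_0+1)+\log576$. Fix an integer $B\ge2$ with $B^{\eta/2}\ge e^{C_1}$, and let $N_j=B^j$. For $k\ge1$ put
$$t=t_k=3(N_1+\dots+N_k),\qquad s=\lfloor t^{1-4\eta}\rfloor .$$
We will show that, for all large $k$,
\begin{equation}\label{eqrec}
m(t)\le\tfrac78\,m(s)+14\,t^{-\eta/2}.
\end{equation}
Fix a stationary compatible process $Y$. The variables $\tilde Y_n=\E[Y_n|Y_i,\ i\le n-s]$ lie in $[m^-(s),m^+(s)]$. We may assume that
\begin{equation}\label{eqwlog}
\E Y_0\le m^-(s)+\tfrac12m(s).
\end{equation}
Otherwise we argue with the image of the kernel and of $Y$ under $a\mapsto1-a$. This changes neither $K$, $\kappa$, $m$, nor the numbers $v_j$ below.
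\smallskip

\noindent\emph{Step 1: fluctuations of the stationary chain.} Let $Y'=Y-\tilde Y$. Along each residue class modulo $s$, the $Y'_n$ are martingale differences bounded by $1$. The inequalities of Doob and Minkowski give
\begin{equation}\label{eqdoob}
\E\max_{n\le u}\Big(\sum_{i=1}^nY'_i\Big)^2\le9su\qquad(u\ge s).
\end{equation}
Let $v_j=\E\Var\big(N_j^{-1}\sum_{n=1}^{2N_j}Y_n\,\big|\,Y_i,\ i\le0\big)$. Then $v_j\le\E[W_{N_j}(Y)^2]$. By \eqref{eqsquare}, $\sum_jv_j<\infty$, and so
\begin{equation}\label{eqkron}
\sum_{j\le k}j\,v_j=o(k).
\end{equation}
Call $j\le k$ \emph{late} if $N_j\ge t^{1-\eta}$. Applying \eqref{eqsquare} to $\tilde Y$ and \eqref{eqdoob} to $Y'$, we get
\begin{equation}\label{eqlate}
\sum_{j\text{ late}}v_j\le C\Big(m(s)^2+\sum_{j\text{ late}}\frac s{N_j}\Big)\le C'\big(m(s)^2+t^{-3\eta}\big).
\end{equation}

The sequence $\tilde Y_n-m^-(s)$ is stationary and non-negative, and its mean is at most $m(s)/2$ by \eqref{eqwlog}. By the maximal ergodic inequality, with probability at least $1/3$ all its averages over $[1,n]$ are at most $\frac34m(s)$. By \eqref{eqdoob}, $\max_{n\le t}\sum_{i=1}^nY_i'$ exceeds $t^{1-\eta}$ with probability at most $9t^{-2\eta}$. So, for large $k$, with probability at least $1/4$,
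\begin{equation}\label{eqY}
\sum_{i=1}^nY_i\le\big(m^-(s)+\tfrac34m(s)\big)n+t^{1-\eta}\qquad\text{for all }n\le t .
\end{equation}

\noindent\emph{Step 2: following the stationary chain from the maximal past.} Split $[1,t]$ into consecutive windows of lengths $3N_1,\dots,3N_k$. Start from the pasts $\one$ and $(Y_i)_{i\le0}$. In window $j$, apply Lemma \ref{lemmerge} to the two current pasts, with fresh randomness, with $L=N_{j-1}$ (so $N_0=1$), and with
$$\lambda=\frac{\max(m(s),t^{-\eta})}{16B}\ \text{ if $j$ is late},\qquad\lambda=2\ \text{ otherwise}.$$
By $(a)$, the hypothesis of the lemma holds again at the start of the next window, and the lower process is a version of $Y$ up to time $t$. Call $X\in A^t$ the upper word, $\Lambda$ the product of the $k$ weights and $V$ the sum of the $k$ costs. Successive conditioning in $(b)$ gives
\begin{equation}\label{eqglobal}
\E[\Lambda F(X)]\le3^k\,\E F(X^{\one}_1,\dots,X^{\one}_t)\quad(F\ge0),\qquad\E[\Lambda^{-1}e^{-V}]\le3^k .
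\end{equation}
The windows are deterministic, so the mean of $v(y)$ in window $j$ is $v_j$. By \eqref{eqlate}, the terms $\lambda^{-2}v_j$ have a sum bounded uniformly in $k$. Hence $(c)$ and \eqref{eqkron} give $\E V\le(C_0+1)k$ for large $k$.

The windows that are not late contain a total discrepancy of at most $4t^{1-\eta}$. If $n$ lies in window $j$, then $N_1+\dots+N_j\le2N_j\le2Bn$. Thus $(a)$ gives
\begin{equation}\label{eqXY}
\sum_{i=1}^n(X_i-Y_i)\le\tfrac18m(s)\,n+5t^{1-\eta}\qquad\text{for all }n\le t .
\end{equation}
Put $\bar m=m^-(s)+\frac78m(s)$ and $R=6t^{1-\eta}$. Let $\mathcal E$ be the set of words $w\in A^t$ such that $\sum_{i=1}^n(w_i-\bar m)\le R$ for all $n\le t$. By \eqref{eqY} and \eqref{eqXY}, $\Proba(X\in\mathcal E)\ge1/4$. By Markov's inequality, $\Proba(V>8(C_0+1)k)\le1/8$. The Cauchy--Schwarz inequality and \eqref{eqglobal} now yield
$$\frac{e^{-8(C_0+1)k}}{64}\le\E\big[\ind_{\mathcal E}(X)e^{-V/2}\big]^2\le\E[\Lambda\,\ind_{\mathcal E}(X)]\;\E[\Lambda^{-1}e^{-V}]\le9^k\,\Proba\big((X^{\one}_n)_{n=1}^t\in\mathcal E\big).$$
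By the choice of $C_1$ and $B$, and since $t\ge B^k$,
\begin{equation}\label{eqpersist}
\Proba\big((X^{\one}_n)_{n=1}^t\in\mathcal E\big)\ge e^{-C_1k}\ge t^{-\eta/2}.
\end{equation}

\noindent\emph{Step 3: comparison with a cumulative process.} Let
$$T_1=t\wedge\inf\Big\{n\ge1:\sum_{i=1}^n(X^{\one}_i-\bar m)>R\Big\}.$$
By \eqref{eqpersist}, $\E T_1\ge t^{1-\eta/2}$. At time $T_1$, replace the whole past by $\one$ and continue with the uniform variables not yet used. Repeating this produces cycles of i.i.d.\ lengths $T_1,T_2,\dots$. Let $\hat X$ be the resulting sequence of symbols. By attractiveness, $\hat X_n\ge X^{\one}_n$ for all $n\ge1$.

Let $J$ be the first index with $T_1+\dots+T_J\ge t$. Wald's identity gives $\E J\,\E T_1\le2t$. The sum of $\hat X_i-\bar m$ over a cycle, or over an initial part of a cycle, is at most $R+1$. Since $m^+$ is non-increasing,
$$t\,(m^+(t)-\bar m)\le\E\sum_{i=1}^t(\hat X_i-\bar m)\le(R+1)\,\E J\le14\,t^{1-\eta/2}.$$
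As $m^-(t)\ge m^-(s)$, this proves \eqref{eqrec}.
\smallskip

\noindent\emph{Step 4: iteration.} Let $\varphi(u)=u\,m(\lfloor e^u\rfloor)$. For large $u$, apply \eqref{eqrec} with the largest $t_k\le e^u$. Then $t_k\ge e^u/(B+1)$ and $s\ge e^{9u/10}$. Since $m$ is non-increasing,
$$\varphi(u)\le\tfrac{35}{36}\,\varphi(9u/10)+o(1)\qquad(u\to\infty).$$
The function $\varphi$ is locally bounded, so this inequality shows that it is bounded. Taking the upper limit on both sides gives $\varphi(u)\to0$.
\end{proof}

\subsection{Proofs of Proposition \ref{propgap} and Theorem \ref{thmgeneral}}
Both follow from one finite-size criterion. For $k\ge1$ let $\ell=2^{k+1}-1$, and split $\{1,\dots,\ell\}$ into the intervals
$$I_j=\big(2^{k+1}-2^{j+1},\,2^{k+1}-2^j\big],\qquad0\le j\le k .$$
For $g\in\G(\alpha,K,\kappa)$ define
$$c_i=\frac K{\sqrt\kappa}\sum_{j=0}^km(2^j-1)\Big(\sum_{n\in I_j}(n+i)^{-2\alpha}\Big)^{1/2},\qquad\Theta_k(\alpha,g)=\sum_{i\ge0}c_i .$$

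\begin{lem}\label{lemcrit}
If $\Theta_k(\alpha,g)<1$ for some $k$, then $g$ forgets at rate $\alpha$.
\end{lem}

\begin{proof}
We first show that, for all pasts $x,y$,
\begin{equation}\label{eqresponse}
|\E X^x_\ell-\E X^y_\ell|\le\sum_{i\ge0}c_i\,|x_{-i}-y_{-i}| .
\end{equation}
For $\theta\in[0,1]$, let $\E_\theta$ refer to the process $(X_1,\dots,X_\ell)$ in which the symbol following a word $w$ has law $p_\theta(\cdot|w)=\theta g(\cdot|xw)+(1-\theta)g(\cdot|yw)$. Writing $X_{<n}=X_1\cdots X_{n-1}$, we have
$$\frac d{d\theta}\E_\theta X_\ell=\E_\theta\Big[X_\ell\sum_{n=1}^\ell\xi_n\Big],\qquad\xi_n=\frac{g(X_n|xX_{<n})-g(X_n|yX_{<n})}{p_\theta(X_n|X_{<n})}.$$
The $\xi_n$ are martingale differences, and $\E_\theta\xi_n^2\le\Delta_n(x,y)^2/\kappa$ by \eqref{eqchi}.

Given the symbols up to time $\max I_j=\ell-(2^j-1)$, the quantile coupling places the rest of the process between two chains started at that time from $\zero$ and $\one$. So the conditional mean of $X_\ell$ lies in a deterministic interval of length $m(2^j-1)$. The sum $\sum_{n\in I_j}\xi_n$ is centred and is a function of these symbols. Hence
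$$\Big|\E_\theta\Big[X_\ell\sum_{n\in I_j}\xi_n\Big]\Big|\le\frac{m(2^j-1)}{\sqrt\kappa}\Big(\sum_{n\in I_j}\Delta_n(x,y)^2\Big)^{1/2}.$$
Summing over $j$, integrating in $\theta$ and using Minkowski's inequality gives \eqref{eqresponse}.
\smallskip

To prove \eqref{eqforget} we may replace $(x,y)$ by $(x\vee y,x\wedge y)$. So assume $x\ge y$ and $x\ne y$. Put $d(n)=\E(X^x_n-X^y_n)$ for $n\in\Z$, and write $\Delta_n=\Delta_n(x,y)$. Applying \eqref{eqresponse} to the two pasts at time $n-\ell$ gives the defective renewal inequality
\begin{equation}\label{eqrenewal}
d(n)\le\sum_{j\le n-\ell}c_{n-\ell-j}\,d(j)\qquad(n\ge\ell).
\end{equation}
Let $M_n=\max_{1\le j\le n}d(j)/\Delta_j$. We must bound $M_n$ uniformly in $n,x,y$. Note that
$$\Delta_j\le(n/j)^\alpha\Delta_n\qquad(1\le j\le n).$$
The laws of the first $n$ symbols of the two chains are at total variation distance at most $\Delta_1+\dots+\Delta_n$. This gives the crude bound $M_n\le n^{1+\alpha}$.

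Choose $\varepsilon\in(0,1)$ with $\theta_0:=(1-\varepsilon)^{-\alpha}\Theta_k(\alpha,g)<1$, and let $n\ge2\ell/\varepsilon$. Since $c_i=O((1+i)^{-\alpha})$, there is $C$ such that $c_{n-\ell-j}\le C(n-j)^{-\alpha}$ for all $j\le(1-\varepsilon)n$. Splitting \eqref{eqrenewal} into $j\le0$, $1\le j\le(1-\varepsilon)n$ and $j>(1-\varepsilon)n$, we obtain
$$\frac{d(n)}{\Delta_n}\le\frac CK+C\varepsilon^{-\alpha}\sum_{j=1}^{n-1}j^{-\alpha}M_j+\theta_0M_{n-1}.$$
Choose $j_0$ with $\theta_1:=\theta_0+C\varepsilon^{-\alpha}\sum_{j>j_0}j^{-\alpha}<1$, and use the crude bound for $j\le j_0$. This gives $d(n)/\Delta_n\le C'+\theta_1M_{n-1}$, with $C'$ independent of $n,x,y$. By induction, $M_n\le\max\big((2\ell/\varepsilon)^{1+\alpha},\,C'/(1-\theta_1)\big)$ for all $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propgap}]
For $I_k=\{1,\dots,2^k\}$ we have
$$\Big(\sum_{n\in I_k}(n+i)^{-2\alpha}\Big)^{1/2}\le\min\Big(\sqrt2\,(1+i)^{1/2-\alpha},\ 2^{k/2}(1+i)^{-\alpha}\Big).$$
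Since $\alpha\le3/2$, the sum of the right-hand side over $i\ge0$ is at most $Ck\,2^{k(3/2-\alpha)}$. For $j<k$, the interval $I_j$ has $2^j$ elements, all larger than $2^k$. Therefore
$$\Theta_k(\alpha,g)\le C\Big(k\,2^{k(3/2-\alpha)}m(2^k-1)+2^{k(1-\alpha)}\sum_{j<k}2^{j/2}m(2^j-1)\Big).$$
The first term tends to $0$ by hypothesis. So does the second, because $2^{j/2}m(2^j-1)=o(2^{j(\alpha-1)})$. Thus $\Theta_k(\alpha,g)\to0$, and Lemma \ref{lemcrit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeneral}]
By Proposition \ref{propkey} and the previous proof,
\begin{equation}\label{eqtheta}
\lim_{k\to\infty}\Theta_k(3/2,g)=0\qquad\text{for every }g\in\G(3/2,K,\kappa).
\end{equation}
If $\alpha\ge3/2$, then $\G(\alpha,K,\kappa)\subset\G(3/2,K,\kappa)$ and $\Theta_k(\alpha,g)\le\Theta_k(3/2,g)$. Lemma \ref{lemcrit} settles this case.

Suppose that no $\delta$ works. By Lemma \ref{lemcrit}, there are $\alpha_p\uparrow3/2$ and $g_p\in\G(\alpha_p,K,\kappa)$ with $\Theta_k(\alpha_p,g_p)\ge1$ for all $k$ and $p$. By $iii)$, the kernels $g_p$ are equicontinuous on the compact space of pasts. Along a subsequence they converge uniformly to a kernel $g$. The three conditions of Assumption \ref{hyp} pass to the limit, so $g\in\G(3/2,K,\kappa)$.

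For fixed $n$, the number $m(n)$ is a polynomial in finitely many values of the kernel. By dominated convergence, $\Theta_k(3/2,g)=\lim_p\Theta_k(\alpha_p,g_p)\ge1$ for every $k$. This contradicts \eqref{eqtheta}.
\end{proof}

\subsection{Proof of Corollary \ref{corlimit}}
\begin{proof}
Taking $x=\one$ and $y=\zero$ in \eqref{eqforget} gives $m(n)=O(n^{1-\alpha})$. Let $Y$ be any compatible process, and now let $\F_j=\sigma(Y_i,\ i\le j)$. Let $f$ be a function of finitely many coordinates, with Lipschitz constant $a_i$ in the $i$-th one. Then $\E[f|\F_j]$ is a function of the past at time $j$ that is determined by $g$. As $j\to-\infty$, its oscillation is at most $\sum_ia_i\,m(i-j)\to0$. So $\E f$ is determined by $g$, and $\E[f|\F_j]\to\E f$ uniformly. This proves (1).

Let $\Pi_jf=\E[f|\F_j]-\E[f|\F_{j-1}]$, so that $f-\E f=\sum_j\Pi_jf$. Applying \eqref{eqforget} to pasts that differ only in their last symbol gives
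\begin{equation}\label{eqproj}
\|\Pi_jf\|_\infty\le C\sum_{i\ge j}a_i\,(1+i-j)^{-\alpha}.
\end{equation}
By Young's inequality, $\sum_j\|\Pi_jf\|_\infty^2\le C'\sum_ia_i^2$, and (4) follows from the Azuma--Hoeffding inequality. Next, \eqref{eqproj} gives $\Cov(Y_0,Y_n)=\sum_{j\le0}\E[\Pi_jY_0\,\Pi_jY_n]=O(n^{-\alpha})$, which completes (2).

For (3) we use Hannan's theorem \cite{Hannan}. It states that a stationary ergodic square integrable sequence with $\E[Y_0|\F_{-\infty}]=\E Y_0$ and $\sum_{n\ge0}\|\Pi_0Y_n\|_2<\infty$ satisfies the Central Limit Theorem, with variance $\Sigma^2=\|\sum_{n\ge0}\Pi_0Y_n\|_2^2$. The series converges by \eqref{eqproj}. Given $\F_{-1}$, each $\Pi_0Y_n$ is a centred non-decreasing function of $Y_0$, so these variables are non-negatively correlated. Hence $\Sigma^2\ge\|\Pi_0Y_0\|_2^2$, which is positive by $i)$.
\end{proof}

\section{Final comments.}

Together with \cite{GGT}, Theorem \ref{thmdyson} separates two thresholds for the one-sided Dyson model. For $\alpha_*<\alpha\le3/2$, the tail of the trajectory still carries information about the initial past. Yet the stationary law is unique, has summable correlations, and satisfies Gaussian concentration, at every temperature.

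Our proof gives no numerical value for $\alpha_*$, although the condition $\Theta_k<1$ involves only finitely many steps of the chain. Whether \eqref{eqdyson} has several stationary laws for some $1<\alpha\le\alpha_*$ remains open. By Proposition \ref{propgap}, at any parameter where \eqref{eqforget} fails, $m(n)$ is at least of order $n^{\alpha-3/2}/\log n$ along a subsequence.

The exponent $3/2$ can be critical when the kernel is not bounded away from zero. The linear kernel $g(1|x)=\zeta(\alpha)^{-1}\sum_{i\ge0}(1+i)^{-\alpha}x_{-i}$ satisfies $ii)$ and $iii)$, and Hammond and Sheffield \cite{HS} showed that it has a continuum of extremal laws for every $\alpha<3/2$. It would be interesting to find how the best $\delta$ in Theorem \ref{thmgeneral} depends on $K$ and $\kappa$, and to extend the theorem to Hawkes processes in continuous time, for which there is no maximal past.

\end{document}
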